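\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{question}[theorem]{Question}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\newcommand{\IA}{{\mathbb A}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
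\newcommand{\dv}{\operatorname{div}}
\newcommand{\tC}{{\widetilde C}}
\newcommand{\tD}{{\widetilde D}}
\newcommand{\tE}{{\widetilde E}}
\newcommand{\tM}{{\widetilde M}}
\newcommand{\tY}{{\widetilde Y}}

\begin{document}
\title[Partial desingularization and topological manifolds]
{Partial desingularization cannot preserve topological manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14E15, 32S50; Secondary 14B05, 14J17, 57P10}
\keywords{resolution of singularities, compactification, topological manifold,
Poincar\'e duality}

\begin{abstract}
In every dimension $n\geq 3$, we construct a normal affine complex variety
which is a topological manifold, but has no algebraic compactification that is
a topological manifold. No normal compactification even satisfies Poincar\'e
duality with integer coefficients. The singularities of a variety therefore
cannot, in general, be resolved except for those that are topologically
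trivial. The proof compares two estimates for the number of boundary divisors
through a limit of singular points.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}\label{sec:intro}
This article concerns the problem of deciding which classes of singularities can
be left untouched while all others are resolved. Our main result is that the
singularities at which a complex variety is a topological manifold do not form
such a class, in any dimension $\geq 3$. The general problem and its origins are
discussed in \cite{Kolog}, \cite{BMmin} and \cite{AT}.

A \emph{variety} means an integral separated scheme of finite type over $\IC$.
Manifolds, links and (co)homology are understood in the Euclidean topology. A
normal surface which is a topological manifold is smooth \cite{Mum}. Beginning
in dimension three, there are singular normal varieties which are topological
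manifolds \cite{Br}; see \cite{CKSW} for recent uses of such varieties. Let
$X^{\mathrm{top}}$ denote the largest Zariski-open subset of a variety $X$ that
is a topological manifold. The following is the topological counterpart of the
question asked for normal crossings in \cite[Sect.\,1]{BMmin}.

\begin{question}\label{qu:top}
Does every variety $X$ admit a proper birational morphism $\sigma: X'\to X$,
where $X'$ is a topological manifold and $\sigma$ is an isomorphism over
$X^{\mathrm{top}}$?
\end{question}

The answer is yes if $X$ has isolated singularities, by Hironaka's theorem
\cite{Hi}; in particular, for normal surfaces. The difficulty arises when a
positive-dimensional component of $\Sing X^{\mathrm{top}}$ has a limit point
outside $X^{\mathrm{top}}$.

\begin{definitions}\label{def:model}
Let $Z$ denote a closed subvariety of a variety $U$. A \emph{complete model of
$U$ along $Z$} is a complete variety $Y$, together with a birational map
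$U\dashrightarrow Y$ which restricts to an open immersion on some Zariski-open
set that meets $Z$. For example, every compactification of $U$ (i.e., complete
variety containing $U$ as an open subvariety) is a complete model along $Z$.

If $Y$ is a complete variety of dimension $n$, then cap product with the
fundamental class defines the \emph{duality homomorphisms}
$$
\PD^i:\ H^i(Y,\IZ)\longrightarrow H_{2n-i}(Y,\IZ).
$$
We say that $Y$ is a \emph{homology manifold} if
$H_*(Y,Y\setminus\{a\};\IZ)\cong H_*(\IC^n,\IC^n\setminus\{0\};\IZ)$, for all
$a\in Y$. In this case, every $\PD^i$ is an isomorphism (Poincar\'e duality).
\end{definitions}

\begin{theorem}\label{thm:main}
Let $n\geq 3$ and $e\geq 1$ be integers. Then there is a normal affine variety
$U$ of dimension $n$ which is a topological manifold, and an irreducible
component $Z$ of $\Sing U$, such that, for every complete model $Y$ of $U$
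along $Z$,
\begin{enumerate}
\item if $Y$ is normal, then the cokernels of $\PD^1$ and $\PD^2$ are not both
annihilated by $e$,
\item $Y$ is not a homology manifold.
\end{enumerate}
\end{theorem}

By (1), no normal compactification of $U$ has even the homotopy type of a closed
manifold. If $X$ is a normal projective compactification of $U$, then
$U\subset X^{\mathrm{top}}$, so any $X'$ as in Question \ref{qu:top} would
contradict (2). Hence:

\begin{corollary}\label{cor:main}
In every dimension $n\geq 3$, there is a normal projective variety for which the
answer to Question \ref{qu:top} is no.
\end{corollary}

Partial desingularization is possible for simple normal crossings \cite{Sz},
\cite{Kolog}, \cite{BMmin}, and for Cohen--Macaulay singularities \cite{Ce}.
Koll\'ar showed that it is impossible for normal crossings: a pinch point cannot
be removed without modifying the generic point of its double curve
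\cite[\P8]{Kolog}. That obstruction is the monodromy of the two branches, and it
has recently been overcome by admitting orbifolds \cite{BB}, \cite{Wl},
\cite{AT}. Theorem \ref{thm:main} has the same form as Koll\'ar's statement, but
the cause is different; our variety $U$ is \'etale over the product of a fixed
surface and a smooth variety. We know of no earlier treatment of Question
\ref{qu:top}. The analogous question for rational homology manifolds is not
settled here (see Remarks \ref{rem:final}).

The transverse singularity of $U$ along $Z$ is a normal surface singularity
$(N,s)$ whose link is an integral homology sphere. It has a partial resolution
whose exceptional curve fails to be $\IQ$-Cartier at $k$ points (Lemma
\ref{lem:surface}). The central step is to show that, if a model of $U$ collapses
the boundary to $s$ near a limit point $y$ of $Z$, then each of these $k$ points
accounts for a separate boundary divisor through $y$ (Lemma \ref{lem:fibre}). The
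closest earlier result is Cutkosky's example of a normal local domain of
dimension two in which every $\fm$-primary ideal has more than one Rees valuation
\cite{Cu}. Rees valuations describe only those models that are deformations to a
normal cone; we treat arbitrary models using the Ramanujam--Samuel theorem.

Poincar\'e duality works in the opposite direction. It gives each boundary
divisor through $y$ a positive \emph{integral} intersection number with a curve
through $y$, and so bounds the number of these divisors (Lemma \ref{lem:count}).
It also makes rational maps to elliptic curves regular (Lemma
\ref{lem:elliptic}), which allows us to force the collapse of the boundary. The
two estimates are incompatible when $k>2e$.


\section{The transverse singularity}\label{sec:surface}
The construction in this section uses a line bundle of degree zero and infinite
order on an exceptional curve. This is a classical source of counterexamples (cf.
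\cite{Gr}, \cite{Cu}). We take cuspidal rational curves, which carry such line
bundles but contribute nothing to the homology of the link.

\begin{lemma}\label{lem:surface}
Let $k\geq 1$. Then there is a normal affine surface $N$ with a single singular
point $s$, a normal analytic surface $N'$, and a proper holomorphic map
$\beta:N'\to N$ which is an isomorphism over $N\setminus\{s\}$, such that
$E:=\beta^{-1}(s)$ is a smooth rational curve and
\begin{enumerate}
\item the link of $(N,s)$ is an integral homology $3$-sphere,
\item there are distinct points $p_1,\ldots,p_k\in E$, at none of which $E$ is
the zero set of a germ of a holomorphic function on $N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=r(v)$ denote a polynomial of degree $k$ with simple roots. Let $M$ denote
the surface obtained by gluing the two hypersurfaces
\begin{equation}\label{eq:M}
z^2=(r^2+x)^3+r^5x,\qquad
\bar z^2=(\bar r^2+\bar v^{k+1}\bar x)^3+\bar v\,\bar r^5\bar x
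\end{equation}
in $\IA^3$, by $(\bar v,\bar x,\bar z)=(1/v,\,x/v^{k-1},\,z/v^{3k})$. Here
$\bar r:=r/v^k$ is a polynomial in $\bar v$, and $\bar r(0)\neq 0$. The equations
$x=0$, $z=\pm r^3$ define two curves $E_\pm\cong\IP^1$ in $M$. They meet at the
points $p_1,\ldots,p_k$ over the roots of $r$. At every other point of $E_+$, we
have $z\neq0$ or $\bar z\neq 0$, so that $M$ is smooth, with local coordinates
$(v,x)$ or $(\bar v,\bar x)$.

At $p_i$, we can use $r$, $\xi:=x+r^2$ and $z$ as local coordinates for $\IA^3$.
Then $M$ is given by
\begin{equation}\label{eq:local}
z^2=\xi^3+r^5\xi-r^7.
\end{equation}
Let $\tM$ denote the strict transform of $M$ by the weighted blowings-up of all
$p_i$, with weights $(1,2,3)$ for $(r,\xi,z)$. The exceptional curve over $p_i$ is
$$
A_i=(z^2=\xi^3)\subset\IP(1,2,3).
$$
It avoids the two singular points of $\IP(1,2,3)$, so it is a reduced Cartier
divisor on $\tM$. The curve $A_i$ is parametrized bijectively by
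$\tau\mapsto[1:\tau^2:\tau^3]$, $\tau\in\IP^1$, where $\tau=\infty$ corresponds to
$[0:1:1]$. It is smooth except for a cusp at $\tau=0$. In the chart
$\xi=r^2\xi_1$, $z=r^3z_1$, the surface $\tM$ is given by
$$
z_1^2=\xi_1^3+r(\xi_1-1),
$$
so that $\tM$ is smooth at the cusp. Therefore $\tM$ is smooth along $A_i$. In
particular, $p_i$ is an isolated hypersurface singularity of $M$, hence normal.

The strict transforms $\tE_\pm=(\xi_1=1,\ z_1=\pm1)$ of $E_\pm$ are disjoint, and
meet $A_i$ transversely at $\tau=\pm1$. The strict transform $R_i$ of $(r=0)$
meets $A_i$ transversely at $\tau=\infty$, and nowhere else. Near $A_i$,
\begin{equation}\label{eq:div}
\dv(r)=A_i+R_i,\qquad \dv(x)=2A_i+\tE_++\tE_-.
\end{equation}
The first formula gives $A_i^2=-1$. Since $x$ has a pole of order $k-1$ along
$(\bar v=0)$, the second gives $\tE_+^2+2k=k-1$; i.e., $\tE_+^2=-k-1$. It follows
that the classes
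$$
A_1,\ \ldots,\ A_k,\quad \tE_++A_1+\cdots+A_k
$$
are pairwise orthogonal, each of square $-1$. The intersection matrix of the
connected curve $F:=\tE_+\cup A_1\cup\cdots\cup A_k$ is therefore negative
definite and unimodular.

By Grauert's criterion \cite{Gr}, $F$ contracts to a point of a normal analytic
surface. Every isolated singularity is analytically isomorphic to an algebraic one
\cite[Thm.\,3.8]{Ar2}, \cite[Cor.\,1.6]{Ar1}, so we can identify the resulting
germ with $(N,s)$, where $N$ is a normal affine surface, smooth outside $s$. (The
point $s$ is singular, since the exceptional curves over a smooth point are
smooth.) Define $N'$ by gluing a neighbourhood of $E:=E_+$ in $M$ to
$N\setminus\{s\}$. The natural map $\beta$ is continuous and proper, and it is
holomorphic because $N'$ is normal.
\smallskip

\noindent
(1) Topologically, $F$ is a tree of $2$-spheres. If $T$ is a regular neighbourhood
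of $F$, then $H_1(T,\IZ)=0$, so $H_1(\partial T,\IZ)$ is the cokernel of
$H_2(T,\IZ)\to H_2(T,\partial T;\IZ)\cong H^2(T,\IZ)$. This homomorphism is given
by the intersection matrix. Thus the link $\partial T$, which is a closed
connected oriented $3$-manifold, has $H_1=0$.
\smallskip

\noindent
(2) Suppose that $E$ is the zero set of a germ $h$ at $p_i$. Near $A_i$, we have
$\dv(h)=m\tE_++m'A_i$, with $m>0$. Since $\dv(h)\cdot A_i=0$, we get $m'=m$. By
\eqref{eq:div}, $\dv(h/r^m)=m(\tE_+-R_i)$. So $h/r^m$ restricts to a rational
function on $A_i$ which is regular at the cusp, and which equals $c(\tau-1)^m$,
for some constant $c\neq0$. But a function that is regular at the cusp has no
linear term in its expansion at $\tau=0$. This is a contradiction.
\end{proof}


\section{Components of a special fibre}\label{sec:fibre}
We keep the notation of Lemma \ref{lem:surface}. The following lemma is the lower
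estimate for the number of boundary divisors. It involves no assumption on the
topology of $Y$.

\begin{lemma}\label{lem:fibre}
Let $Y$ denote a normal variety of dimension $n$, $f:Y\to N$ a morphism, and $t$ a
nonzero regular function on $Y$. Let $y\in(t=0)$. Assume that
\begin{enumerate}
\item $(t=0)\subset f^{-1}(s)$,
\item every irreducible component of $f^{-1}(s)$ through $y$ either lies in
$(t=0)$ or has dimension $\leq n-2$,
\item $y$ is a limit of points of $f^{-1}(s)$ at which $f$ is a smooth morphism.
\end{enumerate}
Then at least $k$ irreducible components of $(t=0)$ pass through $y$.
\end{lemma}

The proof depends on the following case of the Ramanujam--Samuel theorem. It is
\cite[Thm.\,21.14.1]{EGA}, applied to the formally smooth homomorphism
$\cO_{P,p}\to\cO_{P\times\IC^d,(p,0)}$.

\begin{lemma}[Ramanujam--Samuel]\label{lem:RS}
Let $(P,p)$ denote a normal analytic germ, and let $d\geq1$. Let $H$ be a germ of
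an analytic subset of $P\times\IC^d$ at $(p,0)$, of pure codimension one. If $H$
does not contain the germ of $\{p\}\times\IC^d$, then $H$ is the zero set of a
holomorphic function.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:fibre}]
Let $\Gamma\subset Y\times N'$ denote the closure of the graph of
$\beta^{-1}\circ f$ over $Y\setminus f^{-1}(s)$. Then $\Gamma$ is analytic of pure
dimension $n$, the projection $\Gamma\to Y$ is a proper modification, and
$f(a)=\beta(b)$ for all $(a,b)\in\Gamma$. Fix $p=p_i$, and set
$$
W=W_i:=\{a\in Y:\ (a,p)\in\Gamma\}.
$$
This is a closed analytic subset of $f^{-1}(s)$.

Suppose that $f$ is smooth at a point $a\in f^{-1}(s)$. Then $f$ has a local
holomorphic section $\theta$, with $\theta(s)=a$. The points
$(\theta(\beta(b)),b)$, $b\notin E$, lie in $\Gamma$ and tend to $(a,p)$ as
$b\to p$. Thus $a\in W$. By (3), $y\in W$.

We claim that $\dim_yW=n-1$. Otherwise, $\dim_yW\leq n-2$, so there is a germ of a
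holomorphic map $g:(Y,y)\to(\IC^{n-2},0)$ such that $y$ is isolated in
$W\cap(g=0)$. Consider
\begin{equation}\label{eq:Phi}
\Phi:\ (\Gamma,(y,p))\longrightarrow(N'\times\IC\times\IC^{n-2},(p,0,0)),\qquad
\Phi(a,b)=(b,t(a),g(a)).
\end{equation}
The point $(y,p)$ is isolated in its fibre, so that $\Phi$ is a finite map germ.
Its image $H$ is an analytic germ of pure dimension $n$; i.e., of pure codimension
one. Moreover, $H\cap(\{p\}\times\IC^{n-1})$ is the image of $W\times\{p\}$, and
therefore has dimension $\leq n-2$. By Lemma \ref{lem:RS}, $H$ is the zero set of
a holomorphic function $h$.

Set $h_0(b):=h(b,0,0)$. Then $h_0(p)=0$. If $h_0(b)=0$, there is a point $a$ such
that $(a,b)\in\Gamma$ and $t(a)=0$; by (1), $\beta(b)=f(a)=s$. So the zero set of
$h_0$ lies in $E$. Since it has dimension at least one at $p$, and $E$ is smooth,
it equals the germ of $E$. This contradicts Lemma \ref{lem:surface}(2), and proves
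the claim.

By the claim and (2), $W_i$ contains a local branch at $y$ of some irreducible
component $D_i$ of $(t=0)$. Since $D_i$ is irreducible also as an analytic set,
$D_i\subset W_i$; i.e., $D_i\times\{p_i\}\subset\Gamma$. Now $Y$ is normal, so
$\Gamma\to Y$ is an isomorphism outside a subset of $Y$ of codimension $\geq2$. A
general point of $D_i$ therefore has only one preimage in $\Gamma$. It follows
that $D_1,\ldots,D_k$ are distinct.
\end{proof}

\begin{examples}\label{ex:fibre}
(1) Let $I\subset\IC[N]$ denote an ideal with zero set $\{s\}$, and let $Y$ denote
the normalization of $\Spec\IC[N][t,I/t]$ (the deformation to the normal cone).
Lemma \ref{lem:fibre} applies at the limit of the points $(s,t)$, as $t\to0$. The
components of $(t=0)$ correspond to the Rees valuations of $I$. So every such
ideal has at least $k$ Rees valuations (cf. \cite{Cu}).
\smallskip

(2) The conclusion of the lemma fails if $N$ is replaced by a weighted homogeneous
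surface; e.g., by $N_0=(x_1^2+x_2^3+x_3^5=0)$, whose link is also a homology
sphere. If $Y=N_0\times\IA^1$ and $f(x,t)=(t^{15}x_1,t^{10}x_2,t^6x_3)$, then the
three hypotheses hold at the origin, but $(t=0)$ is irreducible.
\end{examples}


\section{Consequences of Poincar\'e duality}\label{sec:duality}
In this section, $Y$ denotes a normal complete variety of dimension $n$. The two
lemmas below are familiar when $Y$ is smooth. They show that duality in degrees one
and two is an adequate substitute for smoothness. We state both before giving the
proofs, which use the same resolution of $Y$.

\begin{lemma}\label{lem:elliptic}
Suppose that the cokernel of $\PD^1$ is a torsion group. Then every rational map
from $Y$ to an elliptic curve is a morphism.
\end{lemma}

\begin{lemma}\label{lem:count}
Suppose that the cokernel of $\PD^2$ is annihilated by $e\geq1$. Let $D$ denote an
effective Cartier divisor on $Y$, and let $C\subset Y$ be a closed irreducible
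curve not contained in $\Supp D$. Then at most $e\,(D\cdot C)$ irreducible
components of $D$ meet $C$.
\end{lemma}

\begin{notation}\label{not:res}
Let $\pi:\tY\to Y$ denote a birational morphism, where $\tY$ is smooth and
projective (it exists by Chow's lemma and \cite{Hi}). Let $O\subset Y$ denote the
largest open set over which $\pi$ is an isomorphism, and set
$G:=\tY\setminus\pi^{-1}(O)$. Since $Y$ is normal, $Y\setminus O$ has codimension
$\geq2$ and the fibres of $\pi$ are connected. There is an exact sequence
\begin{equation}\label{eq:BM}
H_j(G)\longrightarrow H_j(\tY)\longrightarrow H_j^{\BM}(O),
\end{equation}
where $H^{\BM}$ denotes Borel--Moore homology. The second arrow factors through
$\pi_*:H_j(\tY)\to H_j(Y)$.
\end{notation}

\begin{proof}[Proof of Lemma \ref{lem:elliptic}]
We use rational coefficients. Since $H_{2n-1}(G)=0$, it follows from \eqref{eq:BM}
that $\pi_*$ is injective on $H_{2n-1}(\tY)$. Given $\alpha\in H^1(\tY)$, the
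hypothesis provides $\gamma\in H^1(Y)$ such that
$$
\pi_*(\alpha\cap[\tY])=\gamma\cap[Y]=\pi_*(\pi^*\gamma\cap[\tY]).
$$
By duality on $\tY$, $\alpha=\pi^*\gamma$. So every class in $H^1(\tY)$ vanishes on
the fibres of $\pi$.

A rational map from $Y$ to an elliptic curve $B$ induces a morphism
$\psi:\tY\to B$, because $\tY$ is smooth. A nonconstant morphism from a smooth
complete curve to $B$ induces an injection on $H^1$. Therefore, $\psi$ is constant
on every irreducible curve in a fibre of $\pi$. The fibres are projective and
connected, so $\psi$ is constant on each of them. Thus the image of
$(\pi,\psi):\tY\to Y\times B$ maps bijectively and birationally onto $Y$. By
Zariski's main theorem, it is the graph of a morphism.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
We use the negativity lemma \cite[Lemma 3.39]{KM}, in the following form. Let
$\Delta$ be a divisor on $\tY$ which has degree zero on every curve contracted by
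$\pi$. If $\pi_*\Delta$ is effective, then $\Delta$ is effective, and
$\Supp\Delta$ is a union of fibres of $\pi$. In particular, if $\pi_*\Delta=0$,
then $\Delta=0$. The same statements hold over any Zariski-open subset of $Y$.

Write $D=\sum m_jD_j$, where the $D_j$ are distinct prime divisors and $m_j\geq1$.
Choose $\delta_j\in H^2(Y,\IZ)$ such that $\delta_j\cap[Y]=e[D_j]$. If $\tD_j$
denotes the strict transform of $D_j$, then $\pi^*\delta_j\cap[\tY]-e[\tD_j]$ lies
in the kernel of $\pi_*$. By \eqref{eq:BM}, it is an integral combination of the
classes of the $(n-1)$-dimensional components of $G$. Hence $\pi^*\delta_j$ is the
class of a divisor $\Delta_j$ such that $\pi_*\Delta_j=eD_j$. Since its class comes
from $Y$, $\Delta_j$ has degree zero on contracted curves. The negativity lemma
(applied over $Y$ and over $Y\setminus D_j$) gives
\begin{equation}\label{eq:Delta}
\Delta_j\geq0,\qquad \Supp\Delta_j=\pi^{-1}(D_j),\qquad
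\sum m_j\Delta_j=e\,\pi^*D.
\end{equation}

Let $\tC\subset\tY$ be an irreducible curve which maps onto $C$, with degree $d$.
Set $\nu_j:=\langle\delta_j,[C]\rangle\in\IZ$, so that $\Delta_j\cdot\tC=d\nu_j$. By
\eqref{eq:Delta}, $\tC\not\subset\Supp\Delta_j$, and $\tC$ meets $\Supp\Delta_j$
whenever $C$ meets $D_j$. Therefore $\nu_j\geq0$ for all $j$, and $\nu_j\geq1$ if
$D_j$ meets $C$. The result follows, since the last formula of \eqref{eq:Delta}
gives $\sum m_j\nu_j=e\,(D\cdot C)$.
\end{proof}


\section{Construction for the main theorem}\label{sec:main}
We now prove Theorem \ref{thm:main}. Take $N$ as in Lemma \ref{lem:surface}, with
$k=2e+1$. Embed $N$ as a closed subvariety of $\IA^\ell$, with coordinates
$x=(x_1,\ldots,x_\ell)$, so that $s=0$. Let $B$ denote the elliptic curve with
affine equation $w^2=1+u^3$, and let $o\in B$ denote the point $(u,w)=(0,1)$. Let
$B^\circ\subset B$ denote the affine open set where $u\neq\infty$ and $w\neq0$. The
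morphism $u:B\to\IP^1$ has degree two, and is \'etale on $B^\circ$.

Consider the points
$$
(x,b_0,b_1,\ldots,b_\ell,c)\in N\times(B^\circ)^{\ell+1}\times(B^\circ)^{n-3},
$$
and set $t:=u(b_0)$. Let $U^+$ denote the affine scheme defined by
\begin{equation}\label{eq:U}
t\neq0,\qquad x_i=t\,u(b_i),\quad i=1,\ldots,\ell.
\end{equation}
The morphism $(x,t,c):U^+\to N\times(\IA^1\setminus\{0\})\times(B^\circ)^{n-3}$ is a
base change of $(B^\circ)^{\ell+1}\to\IA^{\ell+1}$, so it is \'etale. Therefore the
projection $f:U^+\to N$ is smooth, of relative dimension $n-2$, and $U^+$ is
normal. Set
$$
Z:=(x=0,\ b_1=\cdots=b_\ell=o)\subset U^+.
$$
We identify $Z$, by means of $(b_0,c)$, with a dense open subset of
$B\times B^{n-3}$. It is an irreducible component of $f^{-1}(s)=\Sing U^+$. Let $U$
denote the connected component of $U^+$ that contains $Z$. Then $U$ is a normal
affine variety of dimension $n$.

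At a singular point, $U$ is locally homeomorphic to the product of $\IR^{2n-4}$ and
the open cone over the link $L$ of $(N,s)$. According to the theorem of Cannon and
Edwards \cite{Ca}, \cite{Ed}, the double suspension of a homology $3$-sphere is
homeomorphic to $S^5$. The product of $\IR$ and the open cone over $L$ is an open
subset of the double suspension of $L$. Since $2n-4\geq1$, it follows that $U$ is a
topological manifold.

Let $Y$ denote a complete model of $U$ along $Z$. Let $U_0\subset U$ be a
Zariski-open set which meets $Z$ and is identified with an open subset of $Y$. To
prove (1), suppose that $Y$ is normal and that $e$ annihilates the cokernels of
$\PD^1$ and $\PD^2$. We get a contradiction in three steps.
\smallskip

\noindent
(a) \emph{Extension of $f$.} By Lemma \ref{lem:elliptic}, $b_0,\ldots,b_\ell$ and
the components of $c$ extend to morphisms $Y\to B$. Let $Y^\circ\supset U_0$ denote
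the open set where all of them take values in $B^\circ$. The functions $t$ and
$x_i=t\,u(b_i)$ are regular on $Y^\circ$. So $f$ extends to a morphism
$Y^\circ\to N$ which maps $(t=0)$ to $s$. This is hypothesis (1) of Lemma
\ref{lem:fibre}.

Moreover, $(x,b_0,\ldots,b_\ell,c)$ defines a morphism
$\rho:Y^\circ\setminus(t=0)\to U$ which is the identity on $U_0$. The inclusion of
$U_0$ is a section of the separated morphism $\rho^{-1}(U_0)\to U_0$, so its image
is closed as well as dense. Hence
\begin{equation}\label{eq:rho}
\rho^{-1}(U_0)=U_0.
\end{equation}

\noindent
(b) \emph{Choice of the limit point.} Let $\Sigma$ denote the closure of
$Z\setminus U_0$ in $B\times B^{n-3}$. Then $\dim\Sigma\leq n-3$, and no component
of $\Sigma$ lies in $\{o\}\times B^{n-3}$, since $t\neq0$ on $Z$. So there exists
$c_0\in(B^\circ)^{n-3}$ such that $(o,c_0)\notin\Sigma$. In particular, the
irreducible curve $Z\cap(c=c_0)$ meets $U_0$. Let $C$ denote the closure of
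$Z\cap U_0\cap(c=c_0)$ in $Y$. Then $b_0:C\to B$ is birational and surjective.
Choose $y\in C$ with $b_0(y)=o$. We have
$$
b_0(y)=b_1(y)=\cdots=b_\ell(y)=o,\qquad c(y)=c_0,
$$
so that $y\in Y^\circ$ and $t(y)=0$. Hypothesis (3) of Lemma \ref{lem:fibre} holds,
because $y$ is a limit of points of $Z\cap U_0$.

Suppose that hypothesis (2) fails. Then there is a prime divisor $V$ of $Y^\circ$
through $y$, such that $f(V)=\{s\}$ and $V^*:=V\setminus(t=0)$ is nonempty. For
$i\geq1$, the function $u(b_i)=x_i/t$ vanishes on $V^*$. So $b_i$ is constant on
$V$, with value $b_i(y)=o$. Therefore $\rho(V^*)\subset Z$. On the other hand, $V$
is disjoint from $U_0$, because $f^{-1}(s)\cap U_0$ has codimension two. By
\eqref{eq:rho}, $\rho(V^*)\subset Z\setminus U_0$. Thus $(b_0,c)$ maps $V$ into
$\Sigma$, contrary to $(o,c_0)\notin\Sigma$.
\smallskip

\noindent
(c) \emph{Comparison of the estimates.} Let $D$ denote the fibre over $0$ of the
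morphism $u\circ b_0:Y\to\IP^1$. It is an effective Cartier divisor which does not
contain $C$, and $D\cdot C=\deg u=2$. By (a), (b) and Lemma \ref{lem:fibre} (applied
to $Y^\circ$), at least $2e+1$ components of $D$ pass through the point $y$ of $C$.
By Lemma \ref{lem:count}, at most $2e$ components of $D$ meet $C$. This
contradiction proves (1).
\smallskip

Finally, suppose that $Y$ is a homology manifold (not necessarily normal). The rank
of $H_{2n}(Y,Y\setminus\{a\};\IZ)$ is the number of local analytic branches of $Y$
at $a$. So $Y$ has a single branch at every point, and the normalization
$Y^\nu\to Y$ is a homeomorphism. Since $U$ is normal, $Y^\nu$ is again a complete
model of $U$ along $Z$. It is a homology manifold, so its duality homomorphisms are
isomorphisms, in contradiction with (1). This proves (2). \hfill\qedsymbol

\begin{remarks}\label{rem:final}
(1) The variety $U$ depends on $e$. With rational coefficients, the intersection
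numbers in the proof of Lemma \ref{lem:count} can have arbitrary denominators, and
there is no bound on the number of components. We do not know whether every variety
that is a rational homology manifold has a compactification with the same property.
For the same reason, Theorem \ref{thm:main} does not exclude a solution of Question
\ref{qu:top} using orbifolds.
\smallskip

(2) The singularity $(N,s)$ is not rational, since its resolution contains the
cuspidal curves $A_i$. We do not know the answer to Question \ref{qu:top} for
varieties with rational singularities.
\end{remarks}


\end{document}
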